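# Self-generated Jumps in Continuous Attractor Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** During replay, the position represented by the hippocampus alternately rests and jumps, in step with the slow-gamma rhythm. Fung and Fukai proposed, from a two-variable approximation and simulations, that a continuous attractor network can generate such motion by itself. Here we prove two forms of this proposal for the untruncated neural field. A weak Gaussian stimulus produces stable oscillatory tracking, whose onset and frequency we determine. A suitably balanced stimulus, moving rigidly at constant strength, produces an endless sequence of true jumps: the bump rests, collapses, and reappears at the stimulus without crossing the space between. We derive the dwell time and the jump length, and show that a weak rhythm locks the jumps to its phase.

---

Hippocampal place cells re-express past trajectories during rest, and this replay is thought to support memory consolidation [1]. Position is commonly modeled by a continuous attractor neural network (CANN), whose stationary states are translates of one bump of activity [2–4]. Such a network has no preferred locations, so one expects its bump to move smoothly.

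Replay is not smooth, however. Pfeiffer and Foster found that the decoded position dwells and then jumps, at a preferred phase of slow gamma [5]. Fung and Fukai reported similar behavior in a CANN with divisive inhibition, even when the moving input had constant amplitude [6]. They attributed it to intrinsic dynamics at marginal inhibition. Their analysis assumes that the activity is a single Gaussian, and their evidence for the full field is numerical.

A single Gaussian can slide, but it cannot hand its activity to a distant place. Other accounts of oscillatory tracking and replay steps add an adaptation variable [7–9]. To our knowledge, neither jumps nor a stable oscillation have been proved for the model of Ref. [6]. Here we prove both, without adding variables or assuming a bump shape. We use the bump spectrum of Ref. [4] and adjoint projections, as in Ref. [10]. Slow extinction near a fold of bumps is also known [11,12]. The new step is to close that extinction into a self-renewing cycle.

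The network obeys [3,4,6]

$$\tau\partial_t u=-u+\frac{\rho\,J*u^2}{1+k\rho\int u^2dx}+I,\qquad J(x)=\frac{J_0e^{-x^2/2a^2}}{\sqrt{2\pi}\,a}.$$

We measure $x$ in units of $a$ and $t$ in units of $\tau$. With $\tilde k=8\sqrt{2\pi}ak/(\rho J_0^2)$, we multiply $u$ and $I$ by $\tilde k\rho J_0/\sqrt8$ and drop the tilde. This gives

$$\partial_tu=-u+\frac{2Q(u,u)}{k+\|u\|^2}+I,\qquad Q(f_1,f_2)=\pi^{-1/2}e^{-x^2/2}*(f_1f_2),\tag{1}$$

where $\langle f_1,f_2\rangle=(2\pi)^{-1/2}\int f_1f_2\,dx$. Young's inequality gives $\|Q(f_1,f_2)\|\le2^{1/4}\|f_1\|\|f_2\|$, so Eq. (1) is a smooth differential equation in $L^2$.

Put $g_y(x)=e^{-(x-y)^2/4}$, $g=g_0$ and $K(s)=e^{-s^2/8}$. Gaussian integration gives

$$\langle g_y,g_z\rangle=K(y-z),\qquad Q(g_y,g_z)=K(y-z)\,g_{(y+z)/2}.\tag{2}$$

Without input, the stationary bumps are $(1\pm\sqrt{1-k})g_y$, and they merge at $k=1$. Two response functions will govern the height and position of this marginal bump:

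$$\psi=1-r_0,\qquad\varphi(s)=se^{-s^2/6},\qquad r_\lambda(s)=\sum_{j\ge0}\Big(\frac2{1+\lambda}\Big)^j(E_j-E_{j+1}),\tag{3}$$

where $E_j=\exp[-s^2(1-4^{-j})/6]$. Our first result concerns exactly the input of Ref. [6].

**Theorem 1.** *Let $I=\alpha g_{vt}$. Fix $s_0>\sqrt3$ at which $\Omega^2=-\varphi\psi'-\varphi'^2$ is positive; every $s_0\in(\sqrt3,\sqrt6]$ qualifies. For all small $\alpha>0$ there is a nonempty open set of parameters*

$$k=1+2\alpha\psi(s_0)+O(\alpha^2),\qquad v=\alpha\varphi(s_0)+O(\alpha^2)$$

*for which Eq. (1) has an orbitally asymptotically stable solution $U(x-vt,t)$, with $U$ periodic and nonconstant in $t$. The bump lags the input by $s_0+O(\alpha)$. The angular frequency near onset is close to $\alpha\Omega$.*

These oscillations are small. To obtain true jumps, we let the stimulus excite a sparse set of cells strongly and inhibit its neighborhood smoothly:

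$$I=P+\partial_tP-n\,g_{vt}.\tag{4}$$

Here $P(x,t)$ is smooth and satisfies, for a small $\delta>0$ and all $t$,

$$\|P\|_{L^1}+\|Q(P,P)-n_tg_{vt}\|+\big|\|P\|^2-n_t\big|\le\delta^2,\qquad n_t=n+\mu\delta\cos\omega t.\tag{5}$$

The coefficient $\mu$ sets the depth of an optional rhythm.

Such $P$ exist. Take $P=\sqrt{n_t}\,\chi(x)g_{vt}(x)$, where $\chi\ge0$ is a periodic train of narrow pulses, with $\chi^2$ of mean 1 and $\chi$ of small mean. The first term in Eq. (5) is then small, and integration by parts shows that the others vanish with the period of $\chi$. One may also use $\chi(x-vt)$. For $\mu=0$ the input is then a fixed function of $x-vt$, which singles out no time and no location.

We write $u=P+w$. Since $|\langle P,g_y\rangle|\le\delta^2$, a decoder that maximizes $\langle u,g_y\rangle$ over $y$ effectively sees only $w$. Define

$$T=\frac{\pi}{\sqrt{(1+n^2)\delta}},\qquad\dot\beta=\frac{\pi}{2T}\big(1+\mu\cos\omega t\,\cos^2\beta\big),\tag{6}$$

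and let $\Phi(t)$ be the time at which $\beta$ reaches $\pi/2$ if it starts from 0 at time $t$.

**Theorem 2.** *Fix $n\in(3-2\sqrt2,1)$ and $\varepsilon>0$. There are $\eta_0,t_*,v_0>0$ with the following property. Let*

$$0<v<v_0,\qquad e^{-n/v}\le\delta\le e^{-n/3v},\qquad k=1-n+\delta,\qquad|\mu|\le\tfrac12,$$

*and let the input satisfy Eqs. (4) and (5). Suppose that $\|w-g_{vt_0}\|\le\eta_0$ and $\sup_x|w|\le3$ at some time $t_0$. Then there are times $t_0<t_1<\dots$ such that, for every $j$:*

*(a) $\|w(t)-g_{vt_j}\|\le\varepsilon$ for $t_j\le t\le t_{j+1}-t_*$;*

*(b) in the remaining time $t_*$, $w$ stays within $\varepsilon$ of the span of $g_{vt_j}$ and $g_{vt_{j+1}}$;*

*(c) $|t_{j+1}-\Phi(t_j)|\le\varepsilon T$.*

Without a rhythm, $\Phi(t)=t+T$. The bump thus rests for a time close to $T$ and then jumps a distance close to $vT$. As $v\to0$, the jump length diverges and the fraction of time spent at rest tends to one.

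Both proofs start from the linearization about the marginal bump,

$$L=-1+2G-g\langle g,\cdot\rangle,\qquad Gf=Q(g,f).$$

The operator $G$ is compact, with simple eigenvalues $2^{-j}$, $j\ge0$ [4]. Its first two eigenvectors are $g$ and $h=\partial_yg_y|_{y=0}$. The corresponding left eigenvectors $\ell_0,\ell_1$ are integration against multiples of $e^{-x^2/2}$ and $xe^{-x^2/2}$. We normalize them by $\ell_0(g_s)=e^{-s^2/6}$ and $\ell_1(g_s)=\varphi(s)$.

Hence $L$ has kernel spanned by $g$ and $h$, and the rest of its spectrum lies in $\operatorname{Re}\lambda\le-1/2$. Let $\ell$ be the even functional with $\ell L=0$ and $\ell(g)=1$. A subscript $c$ will denote translation by $c$.

By Eq. (2), $Lg_s=-g_s+2K(s)g_{s/2}-K(s)g$. For $\operatorname{Re}\lambda>-1/2$, $\lambda\ne0$, the function $r(s)=1-\lambda\langle g,(\lambda-L)^{-1}g_s\rangle$ therefore obeys

$$r(s)=1-K(s)+\frac{2K(s)}{1+\lambda}\,r(s/2).$$

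It is smooth, even and zero at $s=0$, so iteration converges and gives $r=r_\lambda$. Letting $\lambda\to0$ shows that

$$\ell(g_s)=\psi(s),\qquad\psi(s)=K(s)\,[2\psi(s/2)-1].\tag{7}$$

In particular $|\psi|\le CK$. Since $0\le E_j-E_{j+1}\le s^24^{-j}/8$, real $\lambda>-1/2$ give

$$r_\lambda(s)\le\frac{s^2}4\,\frac{1+\lambda}{1+2\lambda}.\tag{8}$$

Thus $\psi\ge1-s^2/4$. One use of Eq. (7) gives $\psi\ge K(1-s^2/8)$. A second gives $\psi\ge K[2e^{-x}(1-x)-1]$ with $x=s^2/32$.

The last bracket is at least $\frac52(0.3-x)$. On $[0,1]$ this follows from convexity and the tangent at $0.3$, and for $x\ge1$ the bracket exceeds $-1.3$. Therefore

$$\psi(s)\ge\tfrac5{64}(9.6-s^2)K(s).\tag{9}$$

We now prove Theorem 1. Differentiating Eq. (7) and iterating gives $-\psi'(s)=\sum_jE_j\,s\,2^{-j-2}\psi(s/2^j)$. For $0<s\le3$ all terms are positive, and the first two give $-\psi'\ge sK(48-5s^2)/128$. With $y=s^2$,

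$$e^{y/3}\Omega^2\ge\frac{y(48-5y)}{128}e^{y/24}-\Big(\frac y3-1\Big)^2.$$

On $[3,5.5]$ the first term exceeds $0.77$ and the second is below $0.70$. On $[5.5,6]$ the first exceeds $1.05$ and the second is at most 1. So $\Omega^2>0$ on the stated interval.

We use the center manifold theorem for group orbits [13]. Suppose an equilibrium of a smooth translation-equivariant equation has a smooth family of translates. Suppose also that its linearization has finitely many eigenvalues on the imaginary axis, with the remaining spectrum strictly to the left. Then nearby solutions are exponentially attracted to a translation-invariant, locally invariant manifold tangent to the center space. This manifold is $C^m$ for any given $m$, also in parameters.

Apply this to the pair $(u,z)$, with input $\alpha g_z$, $\dot z=v$ and $k=1+\delta$, at $(g,s_0)$ and $\alpha=\delta=v=0$. On the manifold write

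$$u=(1+\xi)g_c+\zeta,\qquad\ell_c(\zeta)=\ell_{1,c}(\zeta)=0,\qquad s=z-c.$$

Gaussians remain Gaussian when $\alpha=0$, so every Taylor term of $\zeta$ contains a factor $\alpha$. Project Eq. (1) with $\ell_c$ and $\ell_{1,c}$, using $\ell L=0$ and $\ell_1G=\ell_1/2$. Up to cubic terms in $(\xi,s-s_0,\alpha,\delta,v)$,

$$\dot\xi=\alpha\psi(s)-\tfrac12(\delta+\xi^2)+p_1\alpha\xi+p_2(\alpha,\delta),\qquad\dot s=v-\alpha\varphi(s)(1-\xi)+p_3\alpha^2.$$

Here $p_1,p_3$ are constants and $p_2$ is a quadratic form.

Set $\xi=\alpha(X+p_1)$, $s=s_0+\alpha Z$, $\delta=2\alpha\psi+\alpha^2d_1$ and $v=\alpha\varphi+\alpha^2d_2$, with coefficients evaluated at $s_0$. In the time $\alpha t$,

$$\dot X=a_1+\psi'Z-X^2/2,\qquad\dot Z=a_2+\varphi X-\varphi'Z,$$

with errors $O(\alpha)$ in $C^1$. The constants $a_1,a_2$ can be set freely through $d_1,d_2$. Choose them so that $(X,Z)=(-\varphi'-\nu,0)$ is an equilibrium. The deviation $x$ of $X$ from it obeys

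$$\ddot x-\nu\dot x+(\Omega^2-\nu\varphi')x=-x\dot x-\tfrac12\varphi'x^2.$$

The Hopf normal form [14] for its amplitude $R$ is, to leading order,

$$\dot R=\frac\nu2R+\frac{\varphi'}{16\Omega^2}R^3.$$

Since $\varphi'<0$ for $s_0>\sqrt3$, every small $\nu>0$ gives a hyperbolic attracting cycle, with frequency $\Omega+O(\nu)$. The cycle persists for small $\alpha$ and for nearby parameters. It is stable in the full field because the manifold attracts. This proves Theorem 1. ∎

We turn to Theorem 2. Below, $o(1)$ refers to $v\to0$, and constants $C$ do not depend on $v,\delta,\mu,\omega$.

The recurrent term in Eq. (1) lies between $0$ and $2\sqrt2$ pointwise, so the bound $|w|\le3$ persists. By Eq. (5), both $Q(P,w)$ and $\langle P,w\rangle$ are then $O(\delta^2)$. Hence

$$\dot w=-w+\gamma Q(w,w)+b\,g_{vt}+O(\delta^2),\qquad\gamma=\frac2{1+\delta_t+\|w\|^2},\tag{10}$$

where $\delta_t=\delta(1+\mu\cos\omega t)$ and $b=\gamma n_t-n=n(\gamma-1)+O(\delta)$.

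Equation (10) displays the mechanism. A full bump holds the gain $\gamma$ near 1 and cancels the drive $b$. When the bump fades, the gain rises and the drive returns. It suffices to follow one cycle, in four stages, and to show that the initial hypothesis is restored. We place the origin of space at $vt_0$ and the origin of time at $t_0$.

*In the first stage, the stimulus leaves the bump behind.* Define the center $c$ by $\ell_{1,c}(w)=0$, and put $\eta=w-g_c$ and $s=vt-c$. Differentiating the constraint gives

$$\dot c=-n\varphi(s)\langle g_c,\eta\rangle+O(\|\eta\|^2+\delta),\qquad\dot\eta=A\eta+O(\|\eta\|^2+\delta),$$

$$A=L_c-h_c\ell_{1,c}-n\,[g_{vt}-\varphi(s)h_c]\langle g_c,\cdot\rangle.$$

The second term of $A$ vanishes on $\eta$; we include it to remove the translation eigenvalue.

The last term has rank one. By the Weinstein–Aronszajn determinant formula [15], the spectrum of $A$ in $\operatorname{Re}\lambda>-1/2$ consists of the zeros of $\lambda[1+n\langle g,(\lambda-L)^{-1}g_s\rangle]$. These are the roots of

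$$1+\lambda=1-n+n\,r_\lambda(s).$$

The series for $r_\lambda$ has nonnegative coefficients. So if a real $\Lambda>-1/2$ satisfies $\Lambda\ge-n(1-r_\Lambda)$, a root with $\operatorname{Re}\lambda>\Lambda$ would give

$$1+\Lambda<|1+\lambda|\le1-n+nr_\Lambda\le1+\Lambda,$$

which is impossible. By Eq. (8) for $|s|\le2$, and Eq. (9) otherwise, the spectrum therefore lies in $\operatorname{Re}\lambda\le\Lambda(s)$, where

$$\Lambda(s)=\begin{cases}-\frac n2(1-s^2/4),&|s|\le2,\\[2pt]\frac{5n}{64}(s^2-9.6)_+K(s),&|s|\ge2.\end{cases}$$

Its integrals are

$$\int_0^2\Lambda\,ds=-\frac{2n}3,\qquad\int_2^\infty\Lambda\,ds=\frac{5n}{64}\Big[4s_1K(s_1)-5.6\int_{s_1}^\infty K\,ds\Big]<0.159\,n,\tag{11}$$

with $s_1=\sqrt{9.6}$. Early contraction thus outweighs any later growth.

Fix a large $S$, to be chosen in the second stage, and a small $\varepsilon_1>0$. By compactness, $\|e^{tA}\|\le Ce^{(\Lambda(s)+\varepsilon_1)t}$ for frozen $s\in[-1,S]$. Choose $\tau_0$ with $C\le e^{\varepsilon_1\tau_0}$. Over a time $\tau_0$, the operator $A$ changes in norm by $O(v+\|\eta\|+\delta)$. Freezing $A$ and applying Gronwall's inequality gives, for small $v$ and $\|\eta\|$,

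$$\|\eta(t+\tau_0)\|\le e^{[\Lambda(s(t))+3\varepsilon_1]\tau_0}\|\eta(t)\|+C\delta.$$

We iterate this bound. The deviation first decays geometrically and then stays exponentially small in $1/v$, so $|c|\le C\eta_0+o(1)$. The accumulated exponents are Riemann sums for $v^{-1}\int\Lambda\,ds$. At the time $t_S$ when $s=S$, Eq. (11) gives

$$\|\eta(t_S)\|\le Ce^{-(0.507n-\varepsilon_2)/v}+Cv^{-1}\delta\,e^{(0.159n+\varepsilon_2)/v}.$$

We can make $\varepsilon_2$ arbitrarily small by choosing first $\varepsilon_1$ and then $\eta_0$. The assumed range of $\delta$ now yields

$$\|\eta(t_S)\|\le\sqrt\delta\,e^{-0.005n/v}.\tag{12}$$

*In the second stage, the lag grows from $S$ to $1/v$.* Put $\xi=\ell_c(\eta)$ and $\tilde A=A-g_c\ell_c$. Up to translation, $\tilde A$ is a rank-one perturbation of $A_1=L-h\ell_1-g\ell$, whose spectrum lies in $\operatorname{Re}\lambda\le-1/2$.

The perturbation determinant is $1+n\langle g,(\lambda-A_1)^{-1}(g_s-\varphi h)\rangle$. It tends to 1 as $s\to\infty$, uniformly on $\operatorname{Re}\lambda\ge-1/3$, because $g_s$ tends weakly to zero. Hence $\|e^{t\tilde A}\|\le Ce^{-t/3}$ for all large $s$. The same freezing argument gives decay at rate $1/4$ when $\tilde A$ varies slowly. Moreover,

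$$\dot\eta=\tilde A\eta+\xi g_c+O(\|\eta\|^2+\delta),\qquad\dot\xi=-n\psi(s)\langle g_c,\eta\rangle+O(\|\eta\|^2+\delta).$$

Let $m(t)$ be the supremum of $\|\eta\|$ over $[t_S,t]$. This stage lasts $O(v^{-2})$. While $m\le\sqrt\delta$, the two equations and $|\psi|\le CK$ give

$$m(t)\le C\big(\|\eta(t_S)\|+\delta v^{-2}\big)+C\int_{t_S}^tK(s)\,m\,dt',$$

with $C$ independent of $S$. Since $\dot s\ge v/2$, we can choose $S$ so that the Gronwall factor is at most $e^{0.002n/v}$. By Eq. (12), $\|\eta\|=o(\sqrt\delta)$ up to the time $t_a$ when $s=1/v$. The center moves by $o(1)$.

*In the third stage, the bump slowly loses height.* Using the actual $\gamma(t)$ and $b(t)$, define the response at the stimulus by

$$\dot Y=-Y+\gamma Q(Y,Y)+b\,g_{vt},\qquad Y(t_a)=0.$$

By Eq. (2), $Y$ is a signed mixture of Gaussians centered in $[vt_a,vt]$. Its total weight $M$ obeys $\dot M\le-M+\gamma M^2+|b|$. The overlap of each of these Gaussians with the old bump is at most $K(1/v-1)\le\delta^2$.

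The remainder $B=w-Y$ satisfies

$$\dot B=-B+\gamma Q(B,B)+2\gamma Q(B,Y)+O(\delta^2).$$

Write $B=Wg_c+\sigma$, now fixing $W$ and $c$ by $\ell_{0,c}(\sigma)=\ell_{1,c}(\sigma)=0$. Put $q=1-W$, and consider times before $|q|$ reaches a small fixed $r$. Then $M$ and $\gamma-1$ remain $O(r)$. Projection gives

$$\dot\sigma=(-1+2G_c)\sigma+O(r\|\sigma\|+\delta^2),\qquad\dot c=O(\|\sigma\|+\delta^2).$$

On the subspace containing $\sigma$, the spectrum of $-1+2G_c$ lies in $\operatorname{Re}\lambda\le-1/2$. For small $r$ the freezing argument therefore gives $\|\sigma\|\le C(\vartheta+\delta^2)$, where $\vartheta=\|\eta(t_a)\|e^{-(t-t_a)/4}$. The height obeys $\dot W=-W+\gamma W^2+O(\vartheta+\delta^2)$, that is,

$$\dot q=W\,\frac{\delta_t+q^2+\|Y\|^2}{1+\delta_t+W^2+\|Y\|^2}+O(\vartheta+\delta^2).\tag{13}$$

Both $q(t_a)$ and $\int\vartheta\,dt$ are $o(\sqrt\delta)$. Hence $q$ increases, up to an error $o(\sqrt\delta)$, and reaches $r$ at a time $t_b=t_a+O(\delta^{-1/2})$. The center again moves by $o(1)$.

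To evaluate $\|Y\|$, let $\dot X=-X+\gamma X^2+b$ with $X(t_a)=0$. Subtracting the equations for $Y$ and $Xg_{vt}$ gives $Y=Xg_{vt}+O(v\sup|X|)$. Also,

$$b=nq+O(q^2+\|Y\|^2+\delta+\vartheta).$$

Because $q$ is nearly monotone, variation of constants bounds $|X|$ and $\|Y\|$ by $C(|q|+\sqrt\delta)$. Applied to $X-nq$, it then gives $X=nq+O(q^2)+o(\sqrt\delta)$. Equation (13) becomes

$$\dot q=\tfrac12\big[\delta_t+(1+n^2)q^2\big]\,[1+O(r)+o(1)]+O(\vartheta).$$

Substitute $q=\sqrt{\delta/(1+n^2)}\tan\beta$. This yields Eq. (6), with relative error $O(r)+o(1)$ and an additive error whose integral is $o(1)$. The angle runs from $o(1)$ to $\pi/2-o(1)$, and the first two stages took a time $o(T)$. Therefore $t_b=\Phi(t_0)+[O(r)+o(1)]T$.

*In the last stage, the activity jumps.* At $t_b$ we have $w=Wg_c+Xg_{vt_b}+o(1)$, with $W=1-r$ and $0\le X\le r$. Over any fixed further time, Gronwall's inequality keeps $w$ within $o(1)$ of this form, where

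$$\dot W=-W+\gamma W^2,\qquad\dot X=-X+\gamma X^2+n(\gamma-1),\qquad\gamma=\frac2{1+N},$$

and $N=W^2+X^2$.

The triangle $W,X\ge0$, $W+X\le1$ is invariant. Indeed, $\dot X\ge0$ on $X=0$, and on $W+X=1$ the sum has derivative $-(1-n)(1-N)/(1+N)\le0$. In this triangle,

$$\dot W=-W\frac{(1-W)^2+X^2}{1+N}\le-\frac{r^2}2W,\qquad\dot X=(1-X)\frac{X^2-(1-n)X+n}{1+X^2}+O(W^2).$$

The quadratic in the numerator is positive because $n>3-2\sqrt2$. Thus $(W,X)\to(0,1)$, uniformly in the starting point.

After a fixed time $t_*$, and for small $v$, we obtain $\|w-g_{vt_1}\|\le\eta_0$ at $t_1=t_b+t_*$. The hypothesis is restored, so the cycle repeats forever. Taking $\eta_0$ and $r$ small compared with $\varepsilon$ gives (a)–(c). This proves Theorem 2. ∎

Phase locking follows from (c). Let $\omega T=2\pi+\Delta$, with $\mu>0$ small, $|\Delta|\le\mu$ and $\varepsilon\le\mu^2$. Expanding Eq. (6) gives

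$$\Phi(t)=t+T-\mu\int_0^T\cos\omega(t+t')\,\cos^2\frac{\pi t'}{2T}\,dt'+O(\mu^2T).$$

The jump phases $\theta_j=\omega t_j$ therefore satisfy

$$\theta_{j+1}=\theta_j+\Delta+\frac{4\mu}3\sin\theta_j+O(\mu^2)\pmod{2\pi}.$$

The leading map has one repelling phase and one attracting phase $\theta_*$, with $\sin\theta_*=-3\Delta/(4\mu)$ and $\cos\theta_*<0$. Every sequence that starts outside an $O(\mu)$ neighborhood of the repelling phase eventually stays within $O(\mu)$ of $\theta_*$. The network then jumps once per cycle of the rhythm. At zero detuning, the jumps occur at the troughs of the drive.

These results sharpen the picture of Ref. [6]. Its two-variable model replaces $\psi$ by $K$ and $\varphi$ by $sK$, and the error survives even for vanishing input. For example, $\psi(2)\approx0.33$, whereas $K(2)\approx0.61$. Marginal inhibition also takes a more general form. In Theorem 2 the marginal quantity is the sum $k+n$, so jumps can occur for $k$ anywhere between $0$ and $2\sqrt2-2$.

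The theorems have limits. Theorem 2 requires a finely balanced input, and its dwell times are long compared with $\tau$. The sparse component $P$ follows the stimulus continuously; it is the recurrent bump that jumps. We control every cycle but do not prove exact periodicity. For the plain Gaussian input we prove only small oscillations, and large jumps at the amplitudes simulated in Ref. [6] remain unproved.

In summary, a translation-invariant network with no adaptation can turn a steadily moving stimulus into an endless sequence of rests and jumps. The dwell time scales as the inverse square root of the excess inhibition, and a weak rhythm suffices to set the phase of the jumps. Whether hippocampal replay operates near this balance is a question for experiment.

---

[1] M. F. Carr, S. P. Jadhav, and L. M. Frank, Nat. Neurosci. **14**, 147 (2011).

[2] S. Amari, Biol. Cybern. **27**, 77 (1977).

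[3] S. Wu and S. Amari, Neural Comput. **17**, 2215 (2005).

[4] C. C. A. Fung, K. Y. M. Wong, and S. Wu, Neural Comput. **22**, 752 (2010); arXiv:0808.2341.

[5] B. E. Pfeiffer and D. J. Foster, Science **349**, 180 (2015).

[6] C. C. A. Fung and T. Fukai, Phys. Rev. Lett. **122**, 018102 (2019); arXiv:1808.06889.

[7] S. E. Folias and P. C. Bressloff, SIAM J. Appl. Math. **65**, 2067 (2005).

[8] Y. Li, T. Chu, and S. Wu, arXiv:2410.06517.

[9] Z. Ji *et al.*, "Dynamical modulation of hippocampal replay sequences through firing rate adaptation," preprint (2024).

[10] G. B. Ermentrout, J. Z. Jalics, and J. E. Rubin, SIAM J. Appl. Math. **70**, 3039 (2010).

[11] C. C. A. Fung, K. Y. M. Wong, H. Wang, and S. Wu, arXiv:1009.2290.

[12] Z. P. Kilpatrick, arXiv:1505.06257.

[13] B. Sandstede, A. Scheel, and C. Wulff, J. Differential Equations **141**, 122 (1997).

[14] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 3.4.

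[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. IV, §6.
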